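\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dlt}{\delta}
\newcommand{\G}{\Gamma}
\newcommand{\Lmd}{\Lambda}
\newcommand{\ptl}{\partial}
\newcommand{\dmd}{\diamond}
\newcommand{\io}{\iota}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\psp}{\medskip}
\begin{document}

\begin{center}{\LARGE\bf Quadratic Conformal Superalgebras\\[2mm] with Simple Novikov Part}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\Large\bf Abstract}\end{center}

{\small We determine the Lie superalgebras over an arbitrary simple Novikov superalgebra of characteristic $0$, and hence the quadratic conformal superalgebras with simple Novikov part. The odd part always vanishes, and each bracket is uniquely the sum of an invariant Poisson bracket and a non-differential term given by one linear map. For the simple Novikov algebras of Osborn and Xu we obtain a complete explicit list, which settles the cases left open by Xu. We also find all the Novikov products with a given simple commutator algebra.}

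\section{Introduction}

Conformal superalgebras (cf. [K]) describe the singular part of operator product expansions. The quadratic ones correspond to certain Hamiltonian pairs of Gel'fand and Dorfman [GD], and are governed by a Lie bracket and a Novikov product on the same space. This paper is about the case in which the Novikov product is simple.

We work over a field $\F$ of characteristic $0$, and $|u|$ denotes the parity of a homogeneous element. A {\it Novikov superalgebra} is a $\Z_2$-graded algebra $(N,\circ)$ in which
$$(u\circ v)\circ w=(-1)^{|v||w|}(u\circ w)\circ v,\qquad (u,v,w)=(-1)^{|u||v|}(v,u,w),\eqno(1.1)$$
where $(u,v,w)=(u\circ v)\circ w-u\circ(v\circ w)$. It is {\it simple} if $N\circ N\neq0$ and its only graded ideals are $0$ and $N$. A Lie superalgebra $(N,[\cdot,\cdot])$ is said to be {\it over} $(N,\circ)$ if
$$[w\circ u,v]+[w,u]\circ v-(-1)^{|u||v|}\big([w\circ v,u]+[w,v]\circ u\big)=w\circ[u,v].\eqno(1.2)$$
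The triple $(N,[\cdot,\cdot],\circ)$ is then a {\it super Gel'fand-Dorfman bialgebra}. By [X2, Theorem 2.2], these are equivalent to the quadratic conformal superalgebra structures on $\F[\ptl]\otimes N$. An even bialgebra is {\it special} [KSO] if it embeds in a Poisson algebra with a derivation $D$ of both operations, in such a way that $u\circ v=uD(v)$.

The standard simple examples are as follows. Let $\F=\C$, let $\Delta$ be an additive subgroup of $\C$ and let $\G=\{0\}$ or $\N$, with $\Delta$ and $\G$ not both zero. Let $\cA_{\Delta,\G}$ be the semigroup algebra of $\Delta\times\G$, with basis $\{x_{\al,i}\}$. For $\xi\in\cA_{\Delta,\G}$, put
$$d(x_{\al,i})=\al x_{\al,i}+ix_{\al,i-1},\qquad u\dmd_\xi v=u\,d(v)+\xi uv.\eqno(1.3)$$
Then $(\cA_{\Delta,\G},\dmd_\xi)$ is a simple Novikov algebra [X1]. The algebras with scalar $\xi=b$ go back to Osborn [O].

Osborn and Zelmanov [OZ] found the Lie algebras over it when $\Delta=\Z$, $\G=\{0\}$, $b\notin\Z$, and when $\Delta=\{0\}$. Xu [X2, Theorems 4.2 and 5.1] did so for all $b\notin\Delta$. For $b\in\Delta$ and $\G=\{0\}$, he reduced the problem to functional equations and exhibited some solutions [X2, Theorems 4.1 and 4.3]. For $b\in\Delta$ and $\G=\N$, he left it open [X2, Remark 5.2]; see also the survey [X3]. We know of no later solution of these cases, and of no classification for non-scalar $\xi$. Other classifications of the bialgebras concern small dimensions (e.g. [ZHSC]), and the simplicity of the associated conformal algebras is studied in [HW].

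We solve the problem for every simple Novikov superalgebra $N$, with no assumption on dimension, idempotents or local finiteness. We first show that $N$ is purely even and is the component $P_1$ of a canonical $\Z$-graded commutative algebra $P$, with $u\circ v=uD(v)$ for a derivation $D$ of degree $-1$. By an {\it invariant Poisson bracket} we mean a Poisson bracket on $P$ such that $\{P_m,P_n\}\subset P_{m+n-1}$ and $D$ is a derivation of $\{\cdot,\cdot\}$. Our main result (Theorem 4.3) is that the Lie algebras over $N$ are exactly those given by
$$[u,v]=\{u,v\}+F(v\circ u)+F(u)\circ v-F(v)\circ u,\eqno(1.4)$$
where $\{\cdot,\cdot\}$ is an invariant Poisson bracket and $F:N\to N$ is a linear map with
$$u\circ F(v)=0,\qquad F(u\circ v+v\circ u)=0,\eqno(1.5)$$
$$\{u,F(w\circ v)\}=\big(F(\{v,w\})+F^2(w\circ v)\big)\circ u\eqno(1.6)$$
for all $u,v,w\in N$. The pair $(\{\cdot,\cdot\},F)$ is unique, and the bialgebra is special precisely when $F=0$. For $(\cA_{\Delta,\G},\dmd_\xi)$, with arbitrary $\Delta$, $\G$ and $\xi$, we list all such pairs (Theorem 5.1). There are six families of brackets, and two of them have $F\neq0$.

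Xu also asked whether the $\dmd_\xi$ are the only Novikov products with their common commutator algebra, and proved this for $\G=\{0\}$ [X2, Theorem 6.2]. We prove the corresponding statement for every simple Lie superalgebra that is the commutator algebra of a Novikov superalgebra (Theorem 6.1).

Our description of $N$ has finite-dimensional predecessors. The differential simplicity of the right multiplication algebra is due in that setting to Zhelyabin and Zakharov [ZZ] (see also [PZ]), and the vanishing of the odd part to Liu, Pei and Xia [LPX]. Infinite-dimensional simple Novikov algebras with a suitable locally finite element were classified in [X4]. The passage from a first-order bracket to a homogeneous Poisson bracket is classical in the theory of Jacobi structures (cf. [Ki]).

Section 2 constructs $P$ and $D$. Section 3 draws the consequences of the linear condition (1.2). The three classification theorems occupy Sections 4, 5 and 6.

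\section{Structure}

Let $N$ be a simple Novikov superalgebra. For homogeneous $u,v$, put $L_uv=u\circ v$, $R_vu=(-1)^{|u||v|}u\circ v$ and $c(u,v)=L_uR_v-(-1)^{|u||v|}R_vL_u$. From (1.1) we get
$$R_uR_v=(-1)^{|u||v|}R_vR_u,\qquad L_{R_vu}=R_vL_u,\qquad c(u,v)=R_{u\circ v}-R_uR_v,\eqno(2.1)$$
$$c(u,v)w=-(-1)^{|v||w|}(u,w,v)=(-1)^{|u||v|+|u||w|+|v||w|}c(w,v)u.\eqno(2.2)$$
Thus the unital algebra $A\subset\operatorname{End}N$ generated by the $R_v$ is supercommutative. The supercommutator with $L_u$ is a derivation $\ptl_u$ of $A$, and $\ptl_{fu}=f\ptl_u$ for $f\in A$. The span $I$ of the elements $c(u,v)=\ptl_u(R_v)$ is therefore an ideal of $A$ containing every $\ptl_u(A)$. It is zero exactly when $N$ is associative.

Call a graded ideal of $A$ {\it stable} if all the $\ptl_u$ preserve it. If $J$ is stable and nonzero, then $JN$ is a nonzero graded ideal of $N$. Since $c(fu,v)=fc(u,v)$, it follows that
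$$JN=N,\qquad I\subset J.\eqno(2.3)$$
The next lemma is modelled on Posner's theorem that a differentiably simple commutative ring has an identity [P]. The count of weights in its proof is familiar from differential algebra.
\psp

{\bf Lemma 2.1}. {\it If $I\neq0$, then $I$ contains an ideal $J$ of $A$, generated by finitely many homogeneous elements, such that $JN=N$.}
\psp

{\it Proof}. Take a homogeneous $x\neq0$ in $N$. It generates $N$ as an ideal, and $IN=N$. Hence $x=Tx$, where $T$ is a finite sum of operators $c(u,v)L_{s_1}\cdots L_{s_j}$. Here $0\leq j\leq m$ for some $m\geq1$, and $u,v,s_i$ lie in a finite set $S$ of homogeneous elements. Let $J\subset I$ be the ideal generated by all
$$\ptl_{s_1}\cdots\ptl_{s_r}(c(u,v))\qquad\mbox{with}\;\;u,v,s_i\in S,\;\;0\leq r\leq2m.$$
In $T^n$, move all left multiplications to the right. Each resulting term begins with a product of $n$ iterated derivatives of elements $c(u,v)$, of total order at most $nm$. At least $n/2$ of these factors have order at most $2m$, and so belong to $J$. Thus $x=T^nx$ lies in $\bigcap_kJ^kN$. This intersection is a graded ideal of $N$, because $L_uJ^{k+1}N\subset J^kN$. So it equals $N$.$\qquad\Box$
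\psp

{\bf Lemma 2.2}. {\it The odd part of $N$ is zero, $A$ is a domain with no stable ideals other than $0$ and $A$, and $N$ is an invertible $A$-module. Moreover, either $N$ is a field or $I=A$.}
\psp

{\it Proof}. Let $\mathfrak n$ be the sum of the odd part of $A$ and the nilradical of its even part. In characteristic $0$, even derivations preserve this ideal. If $u$ is odd, then (2.2) gives $c(u,v)u=0$, whence
$$c(u,v)^2w=\pm c(w,v)c(u,v)u=0.$$
So $\ptl_u(A)\subset\mathfrak n$ for odd $u$, and $\mathfrak n$ is stable.

Suppose that $\mathfrak n\neq0$. If $I\neq0$, then $I\subset\mathfrak n$ by (2.3), so the ideal $J$ of Lemma 2.1 is nilpotent. If $I=0$, take $J=Af$ for a nonzero homogeneous $f\in\mathfrak n$, which is stable and nilpotent. In both cases $JN=N$ is a contradiction. Hence $A$ is even and reduced. In particular $R_v=0$ for odd $v$. The odd part of $N$ is then an ideal with zero product, so it is zero.

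If $I=0$, then $N$ is associative and its ideal $\{v\mid N\circ v=0\}$ is zero. By (1.1), this ideal contains all commutators. So $N$ is a field, $A\cong N$, and everything is clear.

Let $I\neq0$. The generators of $J$ in Lemma 2.1 are finite sums of elements $c(u,v)$. By (2.2), $N=JN$ is a finitely generated $A$-module. It is faithful, so Nakayama's lemma gives $1\in J\subset I$. By (2.3), $A$ has no nonzero proper stable ideal. If $fg=0$ in $A$, then $(f\ptl_u(g))^2=f\ptl_u(g)\ptl_u(fg)=0$. So annihilators are stable, and $A$ is a domain.

Finally, write $1=\sum_ic(w_i,u_i)$. By (2.2), $w=\sum_ic(w,u_i)w_i$ for all $w\in N$, with coefficients $A$-linear in $w$. Hence $N$ is projective, and (2.2) shows that its rank is one.$\qquad\Box$
\psp

Let $K$ be the field of fractions of $A$ and fix $0\neq e\in N$. We regard $N$ as a submodule of $Ke$ in the graded algebra
$$Q=K[e,e^{-1}]=\bigoplus_{n\in\Z}Q_n,\qquad Q_n=Ke^n.$$
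Let $P_n\subset Q_n$ be the $n$th power of the invertible module $N$, and let $P=\bigoplus_nP_n$. Thus $P_0=A$, $P_1=N$ and $P_n=\{q\in Q_n\mid qN\subset P_{n+1}\}$. The last equality and descending induction on $n$ give
$$\mbox{a derivation of $Q$ of degree $j$ that maps $N$ into $P_{j+1}$ preserves $P$.}\eqno(2.4)$$
A derivation of $Q$ is determined by its restriction to $N$, since every element of $K$ is a quotient of two elements of $N$.

Define a derivation $D$ of $Q$, of degree $-1$, by $D(f)=\ptl_e(f)e^{-1}$ for $f\in A$ and $D(e)=R_e$. We write $q'=D(q)$. The relation $\ptl_{fu}=f\ptl_u$ gives $\ptl_u(f)=uf'$ for all $u\in N$. Consequently $R_{fv}=fR_v+f'v$. Applying this to a relation $gv=he$ with $g,h\in A$ and $g\neq0$, we get $R_v=v'$ for all $v\in N$. In particular, $(P,D)$ does not depend on $e$.
\psp

{\bf Theorem 2.3}. {\it A simple Novikov superalgebra $N$ is purely even. It is the component $P_1$ of the graded domain $P$, the derivation $D$ preserves $P$, and $u\circ v=uv'$. Every homogeneous $q\in Q$ with $q'=0$ lies in $P$. If $N$ is not a field, there are $w_i,u_i\in N$ such that}
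$$\sum_iw_iu_i''=1.\eqno(2.5)$$

{\it Proof}. The derivation $D$ preserves $P$ by (2.4). If $q'=0$, then $\{f\in A\mid fq\in P\}$ is a nonzero stable ideal, so it contains $1$. Equation (2.5) restates $I=A$, because $c(w,u)=wu''$.$\qquad\Box$

\section{Compatibility}

We identify an element of $Q$ with its multiplication operator. Juxtaposition of operators means composition, so that $Dw=wD+w'$. For a linear map $X$ between $A$-modules and $f\in A$, put $\io_fX=Xf-fX$. The map $X$ is {\it differential of order $\leq m$} if every product of $m+1$ operators $\io_f$ kills it. A multilinear map is {\it differential} if it has bounded order in each argument. We need three standard facts.

(D1) A differential operator $P_i\to Q_j$ has a unique differential extension to $Q_i$, of the same order. It is given by $X(g^{-1}u)=\sum_{n\geq0}(-1)^ng^{-n-1}(\io_g^nX)(u)$. The same holds for multilinear maps. We shall use these extensions without comment.

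(D2) A composite of two nonzero differential operators between the spaces $Q_i$ is nonzero. Indeed, the symbol $f\mapsto\io_f^mX/m!$ of an operator of exact order $m$ is a nonzero polynomial map, and symbols multiply.

(D3) If $\io_{u'}X$ has order $\leq m$ for every $u\in N$, then $X$ has order $\leq m+1$. This holds because the $u'$ generate $A$ and $\io_{fg}X=(\io_fX)g+f\io_gX$.

Let $[\cdot,\cdot]$ be a skew-symmetric bilinear operation on $N$, and put $a_u=[u,\cdot]$. As an identity of operators acting on $w$, condition (1.2) reads
$$\io_{v'}a_u-\io_{u'}a_v=[u,v]'.\eqno(3.1)$$
Assume that it holds. We write $X\equiv_mY$ if $X-Y$ has order $\leq m$.
\psp

{\bf Lemma 3.1}. {\it There is a linear map $F:N\to N$ such that $a_v\equiv_1\io_{v'}F$ for all $v\in N$. If $N$ is a field, one can take $F=0$.}
\psp

{\it Proof}. Suppose that $N$ is a field, and put $E=[1,\cdot]$. Setting $w=1$ in (1.2) gives $[u,v]=uE(v)-vE(u)$. Setting $v=1$ shows that $E$ is a derivation. So $F=0$ will do.

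Now suppose that $N$ is not a field. As an identity of operators acting on $v$, (1.2) gives
$$a_{wu'}-u'a_w+a_uwD-wDa_u\equiv_10.$$
Replace $w$ by $fw$, where $f\in A$, and subtract $f$ times the original relation:
$$a_{fwu'}-fa_{wu'}-u'a_{fw}+fu'a_w+(\io_fa_u)wD\equiv_10.\eqno(3.2)$$
We apply $\io_{v'}$ to (3.2). By (3.1), $\io_{v'}a_x\equiv_0\io_{x'}a_v$ for all $x\in N$. So, modulo order $0$, the first four terms become
\begin{eqnarray*}&&\io_{(fwu')'}a_v-f\io_{(wu')'}a_v-u'\io_{(fw)'}a_v+fu'\io_{w'}a_v\\
&=&a_v(fwu')'-fa_v(wu')'-u'a_v(fw)'+fu'a_vw'\\
&=&(\io_{u'}a_v)wf'+\io_f\big((\io_{u'}a_v)w'+a_vwu''\big),\end{eqnarray*}
where all products are compositions of operators. The last term of (3.2) becomes $\io_f\io_{v'}(a_uwD)-(\io_{v'}a_u)wf'$. We add these expressions and use $\io_{u'}a_v\equiv_0\io_{v'}a_u$. The terms with $f'$ cancel, and we are left with
$$\io_f\big(\io_{v'}(a_uDw)+a_vwu''\big)\equiv_00.$$
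Since $f$ is arbitrary, $a_vwu''\equiv_1-\io_{v'}(a_uDw)$. By (2.5), the map $F=-\sum_ia_{u_i}Dw_i$ has the required property.$\qquad\Box$
\psp

For any $F$ as in Lemma 3.1, define $B$, $G$ and $H$ by
$$[u,v]=F(u'v)-u'F(v)+F(u)v'+B(u,v),\eqno(3.3)$$
$$G=FD:P_2\to P_1,\qquad H=DF:P_1\to P_0.$$
Then $B_u=B(u,\cdot)$ has order $\leq1$, and skew-symmetry gives
$$B(u,v)+B(v,u)=-G(uv).\eqno(3.4)$$

{\bf Lemma 3.2}. {\it The maps $B$, $G$ and $H$ are differential, and $G$ has order $\leq3$.}
\psp

{\it Proof}. Apply two operators $\io_f$ in the argument $u$ and two in the argument $v$ to (3.4). The left side is killed. On the right side each of them acts as $\io_f$ on $G$. As $P_1P_1=P_2$, the order of $G$ is at most $3$. By (3.4), $B$ has order $\leq3$ in its first argument.

Next, substitute (3.3) into (3.1). The terms $F(u)v''-F(v)u''$ occur on both sides, and what remains is
$$(\io_{u'}H)(v)+H(u)v'=\io_{v'}B_u-\io_{u'}B_v-B(u,v)'.\eqno(3.5)$$
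For fixed $u$, the right side has order $\leq3$ in $v$. So $H$ is differential by (D3).$\qquad\Box$

\section{Classification I}

We now bring in the Jacobi identity. The plan is to split it into parts according to which of its arguments are tied together by differential operators.

The algebra $A^{\otimes4}$ acts on trilinear maps $N^3\to N$. The factor numbered $0$ acts on the value, and the factors $1,2,3$ act on the arguments. Let $f_i$ denote $f\in A$ placed in the factor $i$. For a partition $\pi$ of $\{0,1,2,3\}$, let $\mathfrak a_\pi$ be the ideal generated by the $f_i-f_j$ with $i,j$ in the same block. A trilinear map has {\it type $\pi$} if a power of $\mathfrak a_\pi$ kills it. Let $\mathfrak a$ be the ideal of the partition with one block. The maps killed by a power of $\mathfrak a$ are the differential ones.
\psp

{\bf Lemma 4.1}. {\it For each of the seven partitions $\pi$ with two blocks, let $T_\pi$ be a map of type $\pi$. If $\sum_\pi T_\pi$ is differential, then so is each $T_\pi$.}
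\psp

{\it Proof}. The map $T_\pi$ is killed by a power of $\mathfrak a_\pi$ and by a power of $\mathfrak b=\prod_{\rho\neq\pi}\mathfrak a_\rho$. For $\rho\neq\pi$ we have $\mathfrak a_\pi+\mathfrak a_\rho=\mathfrak a$. Hence $\mathfrak a^6\subset\mathfrak a_\pi+\mathfrak b$.$\qquad\Box$
\psp

Consider a skew-symmetric bracket of the form (3.3) with $B,G,H$ differential. The Leibniz rule gives
$$F(x'F(y))=G(xF(y))-F(xH(y))\qquad\mbox{for}\;\;x,y\in N,\eqno(4.1)$$
$$[v,w]'=F(v)w''-F(w)v''+C(v,w),$$
where $C(v,w)=H(v'w)-v'H(w)+w'H(v)+B(v,w)'$ is differential. Expand $[u,[v,w]]$ by (3.3) and sum cyclically over $u,v,w$. The terms
$$F\big(u'w'F(v)-u'v'F(w)\big)\qquad\mbox{and}\qquad F(u)\big(F(v)w''-F(w)v''\big)$$
have cyclic sum zero. To the terms $F(u'F(v'w))$, $u'F(v'F(w))$ and $-u'F(w'F(v))$ we apply (4.1). Using (3.4), we obtain
$$\cyc[u,[v,w]]=\cyc(T_1+T_2+T_3+T_4),\eqno(4.2)$$
where
\begin{eqnarray*}T_1&=&B(u,B(v,w)),\\
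T_2&=&F\big(u'B(v,w)-uH(v'w)\big),\\
T_3&=&-B(F(v'w),u)-u'\big(F^2(v'w)+F(B(v,w)+vH(w)-wH(v))\big),\\
T_4&=&F(u)C(v,w)+v'G(wF(u))-w'G(vF(u))+B(w,v'F(u))-B(v,w'F(u)).\end{eqnarray*}
The map $T_1$ is differential, and $\cyc T_2$ has type $0|123$. The three cyclic shifts of $T_3$ have types $01|23$, $02|13$, $03|12$. Those of $T_4$ have types $1|023$, $2|013$, $3|012$. Therefore, by Lemma 4.1,
$$\mbox{if the Jacobi identity holds, then $T_3$ and $T_4$ are differential.}\eqno(4.3)$$

{\bf Lemma 4.2}. {\it For a Lie algebra over $N$, the map $F$ in Lemma 3.1 can be chosen so that $G=0$ and $H=0$.}
\psp

{\it Proof}. We may assume that $N$ is not a field. By (2.5), there is $u_0\in N$ with $u_0''\neq0$. Put $t=u_0'\in A$ and $\dlt=(t')^{-1}D$, a derivation of $Q$ of degree $0$ with $\dlt(t)=1$. Every differential operator $X:Q_i\to Q_j$ has a unique expansion
$$X=\sum_{n\geq0}X_n\dlt^n\qquad\mbox{with}\;\;\io_tX_n=0,\eqno(4.4)$$
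and $X_n$ is differential of order $\leq\operatorname{ord}X-n$. To see this, take the largest $n$ with $\io_t^nX\neq0$, subtract $(\io_t^nX)\dlt^n/n!$ from $X$, and repeat. Observe that $X_0=0$ if and only if $X=YD$ with $Y$ differential. Doing the same in both arguments, we get a unique expansion
$$B(v,u)=\sum_{m,n}B_{mn}(\dlt^mv,\dlt^nu),$$
with the $B_{mn}$ differential and $\F[t]$-bilinear.

Write $G=G_0+\tilde GD$, where $G_0$ is as in (4.4) and $\tilde G:Q_1\to Q_1$ has order $\leq2$. We claim that $G_0=0$. Suppose not. For $u\in N$, put
$$X^u=B(\cdot,u)-t^{-1}u'B(\cdot,u_0).$$
Then
$$X^u(F(v'w))=t^{-1}u'\,T_3(u_0,v,w)-T_3(u,v,w).$$
By (4.3), $X^uFv'$ is a differential operator for every $v$. The elements $v'$ generate the unit ideal of $A$, by (2.5) and the identity $wu''=(wu')'-w'u'$. Hence $X^uF$ is differential, and $X^uG=(X^uF)D$ has zero constant term in (4.4).

On the other hand, write $X^u=X^u_0+YD$. Since $DG=HD$, we have
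$$X^uG=X^u_0G_0+(X^u_0\tilde G+YH)D.$$
So $X^u_0G_0=0$, and $X_0^u=0$ by (D2). Explicitly,
$$\sum_nB_{0n}(v,\dlt^nu)=t^{-1}u'\sum_nB_{0n}(v,\dlt^nu_0)\qquad\mbox{for all}\;\;u,v.$$
Fix $v$ and compare the constant terms of the two sides as operators in $u$. This gives $B_{00}=0$. But the Leibniz rule for $\dlt$ and (3.4) show that $G_0(uv)=-B_{00}(u,v)-B_{00}(v,u)$. Thus $G_0=0$, a contradiction, and the claim is proved.

Now put $\tilde F=F-\tilde G:N\to Q_1$. Then $\tilde FD=0$. The operator $D\tilde F=H-D\tilde G$ is differential and satisfies $(D\tilde F)D=0$, so it is zero by (D2). By Theorem 2.3, $\tilde F$ maps $N$ into $N$. As $\io_{v'}\tilde G$ has order $\leq1$, we may replace $F$ by $\tilde F$.$\qquad\Box$
\psp

{\bf Theorem 4.3}. {\it Let $N$ be a simple Novikov superalgebra over a field of characteristic $0$, and let $(P,D)$ be as in Theorem 2.3. Formula (1.4) is a bijection from the set of pairs $(\{\cdot,\cdot\},F)$, where $\{\cdot,\cdot\}$ is an invariant Poisson bracket on $P$ and $F:N\to N$ is a linear map satisfying (1.5) and (1.6), onto the set of Lie superalgebra structures over $N$. The resulting Gel'fand-Dorfman bialgebra is special if and only if $F=0$.}
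\psp

{\it Proof}. Condition (1.5) says that $H=0$ and $G=0$. By Lemma 4.2 and (3.4), every Lie bracket over $N$ has the form (3.3), with $F$ satisfying (1.5) and with $B$ skew-symmetric and of order $\leq1$ in each argument. Take any such $F$ and $B$. We determine when (3.3) satisfies (1.2) and the Jacobi identity.

On $Q_1$ we can write
$$B(fe,ge)=\big(\Lmd(f,g)+fE(g)-gE(f)\big)e\qquad\mbox{for}\;\;f,g\in K,\eqno(4.5)$$
where $E(g)=e^{-1}B(e,ge)$ is a derivation and $\Lmd$ is a skew-symmetric biderivation of $K$. So $B$ extends uniquely to a skew-symmetric biderivation of $Q$ of degree $-1$, namely
$$\{f,g\}=\Lmd(f,g)e^{-1},\qquad\{e,g\}=E(g).\eqno(4.6)$$
It preserves $P$: apply (2.4) first to $\{u,\cdot\}$ with $u\in N$, and then to $\{\cdot,p\}$ with $p\in P_n$.

Condition (1.2) is equivalent to (3.5), which now reads
$$\{u,v\}'=\{u',v\}+\{u,v'\}\qquad\mbox{for}\;\;u,v\in N.$$
The difference of the two sides is a biderivation of $Q$. So (1.2) holds if and only if $D$ is a derivation of $\{\cdot,\cdot\}$. Assume this. The terms of (4.2) simplify to
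$$T_1=\{u,\{v,w\}\},\qquad T_2=F(u'\{v,w\}),\qquad T_4=v'\{w,F(u)\}-w'\{v,F(u)\},$$
$$T_3=\{u,F(v'w)\}-u'\big(F^2(v'w)+F(\{v,w\})\big).$$
Thus (1.6) is the equation $T_3=0$.

{\it The Jacobi identity implies (1.6).} By (4.3), $T_4$ is a differential operator in $u$. It vanishes on $D(P_2)$, so $T_4=0$ by (D2). Hence there is a linear map $\theta:N\to Q_1$ with
$$\{w,F(y)\}=\theta(y)w'\qquad\mbox{for}\;\;w,y\in N.\eqno(4.7)$$
The derivations $\{\cdot,F(y)\}$ and $\theta(y)D$ agree on $N$, and so on $Q$. The first commutes with $D$, because $F(y)'=0$. Therefore $\theta(y)'=0$. Now $T_3=u'M(v,w)$, where
$$M(v,w)=\theta(v'w)-F^2(v'w)-F(\{v,w\})$$
is killed by $D$. The operator $M(v,\cdot)$ is differential by (4.3), so it is zero by (D2).

{\it Condition (1.6) implies that $T_4=0$ and $\cyc T_2=0$.} Since $N\circ N=N$, (1.6) gives (4.7) for some $\theta$, and hence $T_4=0$. It also gives $F(\{v,w\})=\psi(v'w)$, where $\psi=\theta-F^2$ vanishes on $\ker F\supset D(P_2)$. The Leibniz rules yield
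$$\cyc u'\{v,w\}=(u\{v,w\})'-\{uv',w\}-\{v,uw'\}.$$
Applying $F$, we get
$$\cyc T_2=-\psi\big((uv')'w+v'uw'\big)=-\psi\big((uv'w)'\big)=0.$$

By (4.2), the bracket (3.3) therefore satisfies the Jacobi identity if and only if (1.6) holds and $\cyc T_1=0$ on $N$. The last sum is a derivation in each argument, so it vanishes on $N$ if and only if it vanishes on $P$. This proves that (1.4) gives exactly the Lie algebras over $N$.

Suppose that two pairs, with maps $F_1$ and $F_2$, give the same bracket. Then $\io_{u'}(F_1-F_2)$ has order $\leq1$ for all $u$. So $F_1-F_2$ is differential by (D3). Since $D(F_1-F_2)=0$, it is zero by (D2). This proves injectivity.

If $F=0$, the inclusion $N\subset P$ shows that the bialgebra is special. Conversely, in a special bialgebra the operator $[a_u,R_v]$ is multiplication by an element of the ambient Poisson algebra, and so commutes with every $R_w$. (This is one of the special identities of [KSO].) Then $a_u$ has order $\leq1$ by (D3), and so has $\io_{u'}F$. As in the preceding paragraph, $F=0$.$\qquad\Box$
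\psp

{\bf Remark 4.4}. For general $N$, the Poisson part cannot be replaced by a list. Indeed, for any extension field $k$ of $\F$, the algebra $k[t]$ with $u\circ v=u\,dv/dt$ is simple, and every Poisson bracket on $k$ extends $\F[t]$-bilinearly to a Lie bracket over it.

\section{Classification II}

In this section $\F=\C$, $\cA=\cA_{\Delta,\G}$ and $N=(\cA,\dmd_\xi)$. We write $x_\al=x_{\al,0}$, and $t=x_{0,1}$ when $\G=\N$. Scalars are regarded as elements of $\cA$. Set
$$V=(\Delta\otimes_\Z\C)\oplus\C\tau,$$
where the summand $\C\tau$ is omitted if $\G=\{0\}$. As a subscript, $\al\in\Delta$ stands for $\al\otimes1\in V$.

A derivation $Y$ of $\cA$ is the same as a linear map $p\mapsto Y_p$ from $V$ to $\cA$, through $Y(x_\al)=Y_\al x_\al$ and $Y(t)=Y_\tau$. In the same way, a skew-symmetric biderivation $\Theta$ is an alternating bilinear map $(p,q)\mapsto\Theta_{p,q}$ with values in $\cA$:
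$$\Theta(x_{\al,i},x_{\be,j})=\Theta_{\al,\be}x_{\al+\be,i+j}+(i\Theta_{\tau,\be}+j\Theta_{\al,\tau})x_{\al+\be,i+j-1}.\eqno(5.1)$$
We call $Y$ or $\Theta$ {\it constant} if all these coefficients lie in $\C$. Thus the constant derivations form $V^*$, and $d$ is the one with $d_\al=\al$, $d_\tau=1$. We use the conventions
$$(Y\wedge Z)_{p,q}=Y_pZ_q-Y_qZ_p,\qquad(\Theta\wedge Y)_{p,q,r}=\cyc\Theta_{p,q}Y_r,\qquad\Theta_p=\Theta_{p,\,\cdot}\,.$$
For $Y\in V^*$ and $g\in\cA$, put
$$[u,v]_{Y,g}=(Y(u)+gu)\dmd_\xi v-(Y(v)+gv)\dmd_\xi u.\eqno(5.2)$$
When $\G=\{0\}$ and $\xi=b\in\Delta$, put
$$[x_\al,x_\be]_*=\big((\al+b)(\dlt_{\al+\be,-2b}-\dlt_{\be,-2b})+(\be+b)\dlt_{\al,-2b}\big)x_{\al+\be+b},\eqno(5.3)$$
where $\dlt$ is now the Kronecker symbol.
\psp

{\bf Theorem 5.1}. {\it The Lie algebras over $(\cA_{\Delta,\G},\dmd_\xi)$ are exactly those with the following brackets $[u,v]$, in which $Y,Z,E\in V^*$ and $\Theta$ is a constant alternating form.}
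\begin{itemize}
\item[(a)] {\it For every $\xi$: $[u,v]_{Y,g}$, where $g\in\cA$ and $d(g)=Y(\xi)$.}
\item[(b)] {\it For $0\neq\xi=b\in\Delta$: $[u,v]_{Y,0}+x_b\Theta(u,v)$, where $Y_b=0$, and either $\Theta_b=0$ or $\Theta$ has rank $2$.}
\item[(c)] {\it For $\xi=0$: $\Theta(u,v)$.}
\item[(d)] {\it For $\xi=0$ and $\G=\N$: $(Y\wedge d+E\wedge Z+tE\wedge d)(u,v)+uE(v)-vE(u)$, where $E_\tau=0$.}
\item[(e)] {\it For $\xi=0$ and $\G=\{0\}$: $[u,v]_{Y,a}+a[u,v]_*$, where $0\neq a\in\C$.}
\item[(f)] {\it For $0\neq\xi=b\in\Delta$ and $\G=\{0\}$: $[u,v]_{Y,0}+x_b\Theta(u,v)+\kappa[u,v]_*$, where $Y_b=0$, $\Theta_b=0$ and $0\neq\kappa\in\C$.}
\end{itemize}
{\it The bialgebras (a)--(d) are special, and the bialgebras (e), (f) are not.}
\psp

{\it Proof}. The algebra $A$ is contained in $\cA$, which acts $A$-linearly on the invertible module $N$. Hence $A=\cA$. Taking for $e$ the element $1$ of $N$, we get $P=\cA[e,e^{-1}]$, $D(f)=d(f)e^{-1}$ and $D(e)=\xi$.

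Suppose that $0\neq f\in\cA$ and $d(f)=\eta f$ with $\eta\in\cA$. Then $f$ generates a stable ideal, so it is a unit. The units of $\cA$ are the nonzero scalar multiples of the $x_\al$. Thus
$$d-\eta\;\;\mbox{is injective if}\;\;\eta\notin\Delta,\qquad\ker(d-\al)=\C x_\al\;\;\mbox{if}\;\;\al\in\Delta.\eqno(5.4)$$
Moreover, $d-\al$ is surjective if $\G=\N$. If $\G=\{0\}$, its image is spanned by the $x_\be$ with $\be\neq\al$.

We first find the invariant Poisson brackets. Write one as in (4.6), where $\Lmd$ and $E$ now preserve $\cA$, and test the identities on the generators $e$, $x_\al$, $t$. Invariance under $D$ becomes
$$(d-\xi)(\Lmd_{p,q})=(E\wedge d)_{p,q},\qquad d(E_p)=\Lmd(\xi,\cdot)_p.\eqno(5.5)$$
When $E$ is constant, the Jacobi identity becomes
$$E(\Lmd_{p,q})=0,\qquad\cyc\Lmd(\Lmd_{p,q},\cdot)_r=(\Lmd\wedge E)_{p,q,r}.\eqno(5.6)$$

The brackets (a) do arise in this way. Extend $Y$ to a derivation $\tilde Y$ of $P$ by $\tilde Y(e)=ge$. The condition $d(g)=Y(\xi)$ gives $[\tilde Y,D]=-gD$. So $\tilde Y\wedge D$ is an invariant Poisson bracket, and its restriction to $N$ is (5.2). It has $\Lmd=Y\wedge d$ and $E=gd-\xi Y$.

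{\it Case 1: $\xi\notin\Delta$.} Let $V_0=\{p\in V\mid d_p=0\}$ and choose $q\in V$ with $d_q=1$. By (5.4) and (5.5), $\Lmd$ vanishes on $V_0\times V_0$. Hence $\Lmd=Y\wedge d$, where $Y_p=\Lmd_{p,q}\in\cA$ and $Y_q=0$. For $p\in V_0$, (5.5) gives
$$E_p=(d-\xi)(Y_p),\qquad d(E_p)=-d(\xi)Y_p.$$
It follows that $(d-\xi)(d(Y_p))=0$, so $Y$ is constant by (5.4). With $g=E_q$, we have $E=gd-\xi Y$, and (5.5) gives $d(g)=Y(\xi)$. This is (a).

In the remaining cases $\xi=b\in\Delta$, and $E$ is constant by (5.5).

{\it Case 2: $b\neq0$.} Put $Y=-E/b$. By (5.4) and (5.5), $\Lmd=Y\wedge d+x_b\Theta$ with $\Theta$ constant. Equations (5.6) become
$$Y_b\Theta=0,\qquad x_{2b}\,\Theta\wedge\Theta_b+x_bY_b\,\Theta\wedge d=0.$$
Now $\Theta\wedge\Theta_b=0$ if and only if $\Theta_b=0$ or $\Theta$ has rank $2$. We obtain (a) if $\Theta=0$, and (b) otherwise.

{\it Case 3: $b=0$ and $\G=\{0\}$.} Since $1\notin d(\cA)$, (5.5) says that $E=ad$ with $a\in\C$ and that $\Lmd=\Theta$ is constant. Then (5.6) reads $a\,\Theta\wedge d=0$. We obtain (c) if $a=0$. Otherwise $\Theta=Y\wedge d$, and we obtain (a) with $g=a$.

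{\it Case 4: $b=0$ and $\G=\N$.} Here (5.5) says that $\Lmd=\Theta+tE\wedge d$ with $\Theta$ constant, and (5.6) becomes
$$E_\tau\,E\wedge d=0,\qquad E\wedge(\Theta-d\wedge\Theta_\tau)=0.\eqno(5.7)$$
If $E\in\C d$, we obtain (a) or (c) as in Case 3. Otherwise $E_\tau=0$ and $\Theta=Y\wedge d+E\wedge Z$ for some $Y,Z\in V^*$. Conversely, such data satisfy (5.7), because $\Theta_\tau=Y_\tau d-Y-Z_\tau E$. This is (d).

It remains to find the pairs with $F\neq0$. Condition (1.5) says that $(d+\xi)F=0$ and $F(d+2\xi)=0$. By (5.4) and the sentences after it, this forces $\xi=b\in\Delta$, $\G=\{0\}$ and
$$F(x_\al)=\kappa\dlt_{\al,-2b}\,x_{-b}\qquad\mbox{with}\;\;\kappa\neq0.$$
The terms of (1.4) that contain $F$ then add up to $\kappa[u,v]_*$. We test (1.6) on $u=x_\gm$, $v=x_\al$, $w=x_\be$.

Let $b=0$. By Case 3, $\{x_\al,x_\be\}=(\Theta_{\al,\be}+a(\be-\al))x_{\al+\be}$. Both sides of (1.6) vanish unless $\be=-\al$, and then it reads $-a\kappa\al\gm=(\kappa^2-2a\kappa)\al\gm$. So (1.6) is equivalent to $\kappa=a$, which gives (e).

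Let $b\neq0$. Then $F^2=0$, and by Case 2,
$$\{x_\al,x_\be\}=\big((\be+b)Y_\al-(\al+b)Y_\be\big)x_{\al+\be}+\Theta_{\al,\be}x_{\al+\be+b}.$$
For $\al=0$ and $\be=-2b$, condition (1.6) divided by $\kappa b$ is
$$(\gm+b)Y_bx_{\gm-b}-\Theta_{\gm,b}x_\gm=2(\gm+b)Y_bx_{\gm-b}\qquad\mbox{for all}\;\;\gm\in\Delta.$$
Hence $Y_b=0$ and $\Theta_b=0$. Conversely, these two conditions give $\{N,x_{-b}\}=0$ and $F(\{N,N\})=0$, so (1.6) holds. This is (f). All the assertions now follow from Theorem 4.3.$\qquad\Box$
\psp

{\bf Remark 5.2}. (i) For scalar $\xi\notin\Delta$, family (a) is the one found in [X2]. Families (a)--(d) settle the case $\G=\N$, $b\in\Delta$. The brackets (d) with $E\neq0$ are not among the examples in [X2, Remark 5.2]. For $\G=\{0\}$, the theorem gives all solutions of the functional equations in [X2, Theorems 4.1 and 4.3], and (e), (f) are not among the solutions exhibited there. For $\Delta=\Z$ and $\G=\{0\}$, the associated conformal algebras have components of rank one. That class has been studied on its own (cf. [HW], [XM]), and we do not claim that every individual example in it is new.

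(ii) In (e), take $Y=0$ and $a=1$. Then $x_\al\circ x_\be=\be x_{\al+\be}$ and
$$[x_0,x_\be]=2\be x_\be,\qquad[x_{-\be},x_\be]=\be x_0,\qquad[x_\al,x_\be]=(\be-\al)x_{\al+\be}\;\;\mbox{if}\;\;\al\be(\al+\be)\neq0.$$
This is the Witt algebra of $\Delta$, with $x_0$ equal to twice the usual basis element. So a non-special bialgebra can have both of its underlying algebras simple.

\section{Classification III}

Finally, we fix the commutator $[u,v]^-=u\circ v-(-1)^{|u||v|}v\circ u$ and let the product vary. The field $\F$ is again arbitrary of characteristic $0$. The proof recovers $A$ from the Lie algebra by the Wronskian identity for vector fields on a line (cf. [R]).
\psp

{\bf Theorem 6.1}. {\it Let $(N,\circ)$ be a Novikov superalgebra whose commutator superalgebra is simple. Then $N$ is purely even, and the Novikov products on $N$ with the same commutator are exactly}
$$u*v=u\circ v+\xi uv\qquad\mbox{\it with}\;\;\xi\in P_{-1}.\eqno(6.1)$$
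{\it In particular, for both $\G=\{0\}$ and $\G=\N$, the $\dmd_\xi$ are the only Novikov products on $\cA_{\Delta,\G}$ with commutator $u\,d(v)-v\,d(u)$.}
\psp

{\it Proof}. An ideal of $(N,\circ)$ is a Lie ideal. So $(N,\circ)$ is simple and is not a field, and Theorem 2.3 applies. We have $\ad u=uD-u'$, and therefore
$$(\ad u)(\ad z)=uzD^2-u'zD+u'z'-uz''.$$
Putting $z=vw'-v'w$ and summing cyclically, we get
$$\cyc(\ad u)(\ad[v,w]^-)=-2W(u,v,w),\qquad W(u,v,w)=\left|\begin{array}{lll}u&v&w\\u'&v'&w'\\u''&v''&w''\end{array}\right|\in A.\eqno(6.2)$$

Let $*$ be another Novikov product with the same commutator, and let $A^*$ be the commutative algebra generated by its right multiplications. The left side of (6.2) depends only on the Lie algebra. Hence every $W(u,v,w)$ lies in $A^*$ as well. Choose $t\in A$ with $t'\neq0$, and put $h=W(e,te,t^2e)=2(et')^3\neq0$. For $f\in A$, we have
$$f^3h=W(fe,fte,ft^2e)\in A^*.$$
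So each $g\in A^*$ commutes with $h$ and with $f^3h$. Since $h$ is injective on $N$, $g$ commutes with $f^3$. The cubes span $A$, so $g\in\operatorname{End}_A(N)=A$.

Thus $u*v=u\circ v+u\eta(v)$ for a linear map $\eta:N\to A$. Equality of the commutators gives $u\eta(v)=v\eta(u)$. So $\eta$ is multiplication by some $\xi\in Q_{-1}$ with $\xi N\subset A$, that is, $\xi\in P_{-1}$.

Conversely, the map $p\mapsto p'+n\xi p$ for $p\in P_n$ is a derivation $\tilde D$ of $P$, and (6.1) is the Novikov product $u\tilde D(v)$. The last assertion follows because the Lie algebra $\cA_{\Delta,\G}\,d$ is simple (cf. [J], [X2]).$\qquad\Box$

\vspace{0.8cm}
\noindent{\Large\bf References}

\begin{description}
\item[{[GD]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, {\it Funkts. Anal. Prilozhen.} {\bf 13} (1979), 13--30.
\item[{[HW]}] Y. Hong and Z. Wu, Simplicity of quadratic Lie conformal algebras, arXiv:1505.03312.
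\item[{[J]}] D. A. Jordan, On the ideals of a Lie algebra of derivations, {\it J. London Math. Soc.} {\bf 33} (1986), 33--39.
\item[{[K]}] V. G. Kac, {\it Vertex Algebras for Beginners}, University Lecture Series {\bf 10}, AMS, 1996.
\item[{[Ki]}] A. A. Kirillov, Local Lie algebras, {\it Russian Math. Surveys} {\bf 31}:4 (1976), 55--75.
\item[{[KSO]}] P. S. Kolesnikov, B. Sartayev and A. Orazgaliev, Gelfand--Dorfman algebras, derived identities, and the Manin product of operads, {\it J. Algebra} {\bf 539} (2019), 260--284.
\item[{[LPX]}] D. Liu, Y. Pei and L. Xia, On finite dimensional simple Novikov superalgebras, {\it Commun. Algebra} {\bf 47} (2019).
\item[{[O]}] J. M. Osborn, Infinite dimensional Novikov algebras of characteristic 0, {\it J. Algebra} {\bf 167} (1994), 146--167.
\item[{[OZ]}] J. M. Osborn and E. Zelmanov, Nonassociative algebras related to Hamiltonian operators in the formal calculus of variations, {\it J. Pure Appl. Algebra} {\bf 101} (1995), 335--352.
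\item[{[P]}] E. C. Posner, Differentiably simple rings, {\it Proc. Amer. Math. Soc.} {\bf 11} (1960), 337--343.
\item[{[PZ]}] A. Pozhidaev and V. Zhelyabin, Simple and semisimple finite-dimensional Novikov algebras and their automorphisms, {\it J. Algebra} {\bf 689} (2026), 1--26.
\item[{[R]}] Yu. P. Razmyslov, {\it Identities of Algebras and Their Representations}, AMS, 1994.
\item[{[X1]}] X. Xu, Novikov-Poisson algebras, {\it J. Algebra} {\bf 190} (1997), 253--279.
\item[{[X2]}] X. Xu, Quadratic conformal superalgebras, {\it J. Algebra} {\bf 231} (2000), 1--38.
\item[{[X3]}] X. Xu, Gel'fand-Dorfman bialgebras, arXiv:math/0008223.
\item[{[X4]}] X. Xu, Classifications of simple Novikov algebras and their irreducible modules of characteristic 0, arXiv:math/0008072.
\item[{[XM]}] M. Xu, A class of uniformly bounded simple $\Z$-graded Lie conformal algebras, arXiv:2211.11996.
\item[{[ZHSC]}] Z. Zhang, Z. Hao, Y. Sun and L. Chen, Gelfand--Dorfman algebras: nilpotency, solvability, construction and classification, arXiv:2607.09672.
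\item[{[ZZ]}] V. N. Zhelyabin and A. S. Zakharov, On finite-dimensional simple Novikov algebras of characteristic $p$, {\it Siberian Math. J.} {\bf 65} (2024), 680--687.
\end{description}
\end{document}
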